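# Martin's Maximum and generic absoluteness for the Chang model with P(ω₁) and the club filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adjoin to the Chang model all subsets of $\omega_1$ and a predicate for the club filters on countable sets. We show that, given a supercompact cardinal above the size of the forcing, the theory of the resulting model cannot be changed by any set forcing between models of $\mathsf{MM}^{++}$. For stationary set preserving forcing, parameters from $H_{\omega_2}$ are allowed. The conclusion does not follow from Woodin's axiom $(*)$.

## 1. Introduction

Call a forcing *SSP* if it preserves stationary subsets of $\omega_1$. Viale [V1] proved that if $\mathsf{MM}^{++}$ holds and there is a proper class of Woodin cardinals, then $H_{\omega_2}^V\prec_{\Sigma_2}H_{\omega_2}^{V[h]}$ for every SSP extension $V[h]$ satisfying $\mathsf{BMM}$. The strongest related results known to me are the following.

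* Asperó and Schindler [AS] proved that $\mathsf{MM}^{++}$ implies $(*)$. By Woodin's theory of $\mathbb P_{\max}$ [W], and given a proper class of Woodin cardinals, the theory of $L(P(\omega_1))$ is therefore the same in all extensions satisfying $\mathsf{MM}^{++}$ (see [MS, §1]). A universally Baire set may be added as a predicate.
* Viale [V2] obtained absoluteness for $L(\mathrm{Ord}^{\omega_1})$, for SSP forcing only and from the stronger axiom $\mathsf{MM}^{+++}$.
* Fuchino, Gappo and Parente [FGP] derived $\Sigma_2$-absoluteness from other hypotheses.
* For models that omit $P(\omega_1)$, large cardinals suffice. Examples are the Chang model (Woodin; see [L1]) and the stationary logic models of [KMV] and [MV]. Woodin also showed, from large cardinals, that the club filters are ultrafilters in the Chang model enlarged by them (see [GMS, §1]).

Write $[X]^\omega$ for the set of countable subsets of $X$. Let $\mathrm{Club}(X,S)$ say that $S\subseteq[X]^\omega$ contains all countable sets closed under some $F:X^{<\omega}\to X$. For $B\subseteq\mathbb R$ put
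$$\mathcal C(B)=\bigcup_{\lambda\in\mathrm{Ord}}L\big({}^\omega\lambda,\,P(\omega_1),\,B\big)[\mathrm{Club}].$$
We regard this as a structure with $\in$, $B$ and the true predicate $\mathrm{Club}$.

**Theorem 1.** *Let $h\subseteq\mathbb P$ be $V$-generic and let $\delta>|\mathbb P|$ be supercompact. Suppose that $V$ and $V[h]$ satisfy $\mathsf{MM}^{++}$. Then for every universally Baire $B\in V$, every formula $\varphi$ and every real $x\in V$,*
$$\mathcal C(B)^V\models\varphi(x)\iff \mathcal C(B^{V[h]})^{V[h]}\models\varphi(x).$$
*If $\mathbb P$ is SSP, this holds for all $x\in H_{\omega_2}^V$. For the model built without $\mathrm{Club}$, it suffices that $\delta$ be a Woodin limit of Woodin cardinals.*

The model $\mathcal C(B)$ contains $L(B,P(\omega_1))$ and all the models in the last item above. Its theory also includes statements that are not determined by $P(\omega_1)$, such as the stationarity of a definable subset of $\omega_2\cap\mathrm{cof}(\omega)$. The next result shows that neither $(*)$ nor agreement on $L(\mathrm{Ord}^{\omega_1})$ gives the conclusion of Theorem 1.

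**Proposition 2.** *Assume $\mathsf{MM}^{++}$. Some forcing adds no $\omega_1$-sequences of ordinals, and so preserves $(*)$ and $L(\mathrm{Ord}^{\omega_1})$, but changes the theory of $\mathcal C(\emptyset)$ with parameters from $H_{\omega_2}$.*

By Larson [L3], $\mathsf{MM}^{++}$ in $V[h]$ cannot be weakened to $\mathsf{MM}^{+\omega}$ either. Our large cardinal hypothesis is of higher strength than Viale's. We do not settle his question whether $\mathsf{MM}^{++}$ decides the theory of $L(\mathrm{Ord}^{\omega_1})$.

The club filters are not ultrafilters once $P(\omega_1)$ is present. In place of that property we use the following amalgamation theorem.

**Theorem 3.** *Under the hypotheses of Theorem 1, let $W_0=V$ and $W_1=V[h]$. There are embeddings $j_e:W_e\to M_e$ $(e=0,1)$, given by generic filters for the countable stationary towers at $\delta$, such that:*

*(a) $M_0$ and $M_1$ have the same $\omega$-sequences of ordinals and the same $H_{\omega_2}$.*

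*(b) For every $\alpha$, each subset of $[{}^\omega\alpha]^\omega$ that is stationary in one of the two models has an element closed under any given $F:({}^\omega\alpha)^{<\omega}\to{}^\omega\alpha$ from the other.*

*(c) If $\mathbb P$ is SSP, then $j_0$ and $j_1$ agree on $H_{\omega_2}^V$.*

## 2. Preliminaries

As usual we treat $V$ as a countable transitive model. This is harmless, since each instance of Theorem 1 is a first-order assertion about forcing. "Extension" means set-generic extension, and $H^M$ means $H_{\omega_2}^M$. Recall that $\mathsf{MM}$ implies $\mathsf{MA}_{\omega_1}$ and the saturation of $\mathrm{NS}_{\omega_1}$ [FMS].

We use $\mathsf{MM}^{++}$ in its standard form [V1]. If $\mathbb S$ is SSP and $\chi$ is large, there are stationarily many $Y\prec H_\chi$ with $\omega_1\subseteq Y$ and $|Y|=\omega_1$ whose transitive collapse $\bar Y$ has a generic filter $K$ for $\bar{\mathbb S}$ such that all stationary subsets of $\omega_1$ in $\bar Y[K]$ are stationary in $V$.

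**Coding.** A *coding sequence* is a sequence $d=\langle d(\xi):\xi<\omega_1\rangle$ of infinite, pairwise almost disjoint subsets of $\omega$. For $s\subseteq\omega$ let $d^s=\{\xi:d(\xi)\cap s\text{ is infinite}\}$. For a real $r=\langle s_n:n<\omega\rangle$ let
$$r*d=\big\langle\{n:\xi\in d^{s_n}\}:\xi<\omega_1\big\rangle .$$
These operations are absolute and commute with taking initial segments. Under $\mathsf{MA}_{\omega_1}$, every subset of $\omega_1$ has the form $d^s$, and every coding sequence has the form $r*d$. Hence a transitive model of $\mathsf{ZFC}$ that contains $d$ and all reals contains every element of $H_{\omega_2}$.

**Iterations.** An *iterable pair* $(N,I)$ consists of a countable transitive $N\models\mathsf{ZFC}+\mathsf{MA}_{\omega_1}$ and a normal ideal $I\in N$ on $\omega_1^N$, such that all generic iterations of length at most $\omega_1$ are wellfounded. This is a $\Pi^1_2$ property. We use two standard facts; see [W, Chapters 3–4] or [L2, §§1–2].

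**(F1)** If $M$ is a transitive model of $\mathsf{ZFC}$ in which $\mathrm{NS}_{\omega_1}$ is saturated, then every generic iteration of $M$ by this ideal, of length in $M$, is wellfounded.

**(F2)** If there is a Woodin cardinal with a measurable above it, then every real belongs to an iterable pair. Suppose that $(N,I)$ is an iterable pair, $M$ is an inner model as in (F1), and $H^M$ is countable in $N$. Then $N$ contains a generic iteration $i:H^M\to H^*$ of length $\omega_1^N$ such that all stationary subsets of $\omega_1$ in $H^*$ are $I$-positive. The first ultrafilter can be chosen to contain any given stationary set.

A *marked pair* is a triple $q=(N,I,c)$, where $(N,I)$ is an iterable pair and $c$ is a coding sequence of $N$. Let $d$ be a coding sequence of $M$.

* $q$ *lies over* $(M,d)$ if there are a transitive $H^*\in N$ and an elementary $i:H^M\to H^*$ such that $i(d)=c$ and all stationary subsets of $\omega_1$ in $H^*$ are $I$-positive.
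* $q$ is *realized in* $(M,d)$ if it is countable in $M$, and $M$ contains an iteration $J:(N,I)\to(N^*,I^*)$ of length $\omega_1^M$ such that $J(c)=d$ and all $I^*$-positive sets are stationary in $M$.

In the first case $d$ is an initial segment of $c$. In the second, $c$ is an initial segment of $d$.

The next lemma is a form of a standard argument from [W, Chapter 3].

**Lemma 4.** *Suppose that $\mathrm{NS}_{\omega_1}$ is saturated in $W$. In an extension of $W$, let $k:P\to P'$ be an elementary embedding of transitive models of $\mathsf{ZFC}^-$, with $H^W\subseteq P$ and $\omega_1^P=\omega_1^W$. Then there is an elementary $j:W\to M$, with $M$ transitive, such that $j$ agrees with $k$ on $H^W$ and*
$$H^M=\{k(f)(\xi): f\in H^W\text{ is a function on }\omega_1^W,\ \xi<k(\omega_1^W)\}.$$

*Proof.* We build a generic iteration $j_\alpha:W\to M_\alpha$ and commuting $\Sigma_0$-elementary maps $e_\alpha:H^{M_\alpha}\to P'$, starting with $e_0=k\restriction H^W$.

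Suppose that $\nu=\omega_1^{M_\alpha}<k(\omega_1^W)$. Then $U=\{S:\nu\in e_\alpha(S)\}$ is a normal $M_\alpha$-ultrafilter. It is generic, because by saturation each maximal antichain has size at most $\omega_1$ and its diagonal union contains a club. Let $M_{\alpha+1}$ be the ultrapower, and put $e_{\alpha+1}([f]_U)=e_\alpha(f)(\nu)$. Take direct limits at limit stages. The models are wellfounded by (F1).

Eventually $\omega_1^{M_\alpha}=k(\omega_1^W)$. Then $e_\alpha$ fixes all subsets of $\omega_1^{M_\alpha}$, so it is the identity. Put $j=j_\alpha$. The description of $H^M$ holds because an iterate is generated by the range of the iteration map together with the critical points. ∎

By elementarity, each stationary subset of $\omega_1$ in $M$ is $k(f)(\xi)$ for some $f$ all of whose values are stationary in $W$.

## 3. The Asperó–Schindler argument for an arbitrary tree

We need a version of the main argument of [AS] for trees whose projections need not be universally Baire. The idea of stretching a generic iteration comes from [AS], and the use of infinitary sentences follows Kasum and Veličković [KV]. Taking all positive sentences as conditions makes the proof short.

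**Lemma 5.** *Let $W\models\mathsf{MM}^{++}$, let $d\in W$ be a coding sequence, and let $T\in W$ be a tree on $\omega\times\mathrm{Ord}$. Suppose that:*

1. *in every extension, every element of $p[T]$ codes a marked pair;*
2. *in some extension, some element of $p[T]$ codes a marked pair lying over $(W,d)$.*

*Then some element of $p[T]\cap W$ codes a marked pair realized in $(W,d)$.*

*Proof.* Throughout, $\omega_1$ means $\omega_1^W$.

**The theory.** Consider functions $y:\omega_1^{<\omega}\to T\cup\omega$ in extensions of $W$. Fix a uniform way to read from $y$ an $\omega$-sequence of nodes of $T$ and, for $\xi\le\eta<\omega_1$, structures $(N_\xi,I_\xi,c_\xi)$ with universe $\omega$, sets $U_\xi\subseteq\omega$, and maps $J_{\xi\eta}:\omega\to\omega$. The data for $\xi,\eta$ are read from coordinates built from $\xi$, $\eta$ and integers.

The *positive sentences* are generated in $W$ from the atoms "$y(u)=v$" by arbitrary disjunctions and countable conjunctions. The negation of an atom is equivalent to a disjunction of atoms. So every Borel condition on countably many coordinates is expressed by a positive sentence. Let $\Phi$ be the natural set of positive sentences saying:

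* $y$ codes a branch $(x,t)$ of $T$ and a generic iteration $\langle N_\xi,I_\xi,c_\xi,U_\xi,J_{\xi\eta}\rangle$ of the structure coded by $x$;
* each $c_\xi$ is a proper initial segment of $d$;
* for each $s\in P(\omega)^W$, some $N_\xi$ contains $s$ and, if $d^s$ is stationary in $W$, satisfies $c_\xi^s\notin I_\xi$.

By (1), a model of $\Phi$ codes a wellfounded iteration, whose models we take to be transitive. Its direct limit $N_{\omega_1}$ has $c_{\omega_1}=d$ and includes $H^W$. All stationary subsets of $\omega_1$ in $W$ are $I_{\omega_1}$-positive.

Call $\psi$ *consistent* if $\Phi\cup\{\psi\}$ has a model in some extension. By $\Sigma^1_1$-absoluteness after a collapse, it is enough to have a model in any outer model.

**Stretching.** Work in an extension whose first uncountable ordinal is $\rho>\omega_1$. Suppose that $(x,t)\in[T]$ and that $\langle N_\xi:\xi\le\rho\rangle$ is an iteration of the marked pair coded by $x$. Suppose that $k:P\to P'\subseteq N_\rho$ is as in Lemma 4, with $k(d)=c_\rho$. Suppose also that $k(f)(\xi)$ is $I_\rho$-positive whenever all values of $f\in H^W$ are stationary in $W$.

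Let $j:W\to M$ be given by Lemma 4. Then $j(d)=c_\rho$, all reals of $M$ lie in $N_\rho$, and all stationary subsets of $\rho$ in $M$ are $I_\rho$-positive. Therefore:

$(\star)$ any code $y'$ for the branch $(x,j\circ t)$ and this iteration is a model of $j(\Phi)$.

Take $(x,t)$ and $i:H^W\to H^*$ witnessing (2), and apply $(\star)$ to any iteration of length $\rho$, with $k=J_{0\rho}\circ i$. By absoluteness, $M$ sees that $j(\Phi)$ has a model in an extension. By elementarity, $\Phi$ has a model in an extension of $W$.

**The forcing.** Fix a regular $\kappa$ with $\Phi,T,\omega_1\in H_\kappa$. Let $\mathbb S$ consist of the consistent positive sentences in $H_\kappa$, ordered by implication modulo $\Phi$.

A generic filter $K$ contains $\Phi$, and contains exactly one atom $y(u)=v$ for each $u$. It thus defines a function $y_K$. If $K$ contains a conjunction, it contains each conjunct. If it contains a disjunction, then by density it contains a disjunct. By induction, $y_K$ satisfies every sentence in $K$. The same holds for the poset $\mathbb S\cap Q$, whenever $Q\prec H_\chi$ contains the parameters and $Q\cap H_\kappa$ is transitive.

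We claim that $\mathbb S$ preserves $\omega_1$ and forces all $I_{\omega_1}$-positive sets to be stationary. Suppose that $\psi\in\mathbb S$ implies that the element $S$ of $N_\xi$ with number $n$ is $I_\xi$-positive. Let $\dot C$ name an unbounded subset of $\omega_1$. Choose $Q$ as above, of size less than $\kappa$, with $\psi,\dot C\in Q$. Define
$$\beta_\eta=\bigvee\{\psi'\in\mathbb S\cap Q:\psi'\Vdash_{\mathbb S}\eta\in\dot C\},\qquad 
\sigma_\nu=\bigwedge_{\zeta<\nu}\ \bigvee_{\zeta<\eta<\nu}\beta_\eta .$$
For $\xi<\nu<\omega_1$ let $\tau_\nu$ be a positive sentence saying that $\nu\in J_{\xi,\nu+1}(S)$. All these sentences lie in $H_\kappa$.

Let $K\ni\psi$ be $W$-generic for $\mathbb S\cap Q$. By genericity and the elementarity of $Q$, we have $y_K\models\beta_\eta$ for unboundedly many $\eta<\omega_1$. After collapsing $\omega_1$, continue the iteration coded by $y_K$ to length $\rho$, putting $J_{\xi,\omega_1}(S)$ into $U_{\omega_1}$. Apply $(\star)$ with $k=J_{\omega_1,\rho}$, keeping the old codes for the stages below $\omega_1$. This gives $j:W\to M$ and $y'\models j(\Phi)$ with $j\circ y_K\subseteq y'$.

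For positive $\psi'$, induction shows that $y_K\models\psi'$ implies $y'\models j(\psi')$. Here we use that $j$ maps countable sets of $W$ to their pointwise images. Hence
$$y'\models j(\psi)\wedge j(\vec\sigma)_{\omega_1}\wedge j(\vec\tau)_{\omega_1}.$$
By absoluteness and elementarity, $\psi\wedge\sigma_\nu\wedge\tau_\nu$ is consistent for some $\nu\in(\xi,\omega_1)$. This condition forces that $\nu$ is a limit point of $\dot C$ and belongs to $J_{\xi,\omega_1}(S)$. In particular no unbounded subset of $\omega_1$ has order type $\omega$, and the claim follows.

So $\mathbb S$ is SSP. Apply $\mathsf{MM}^{++}$ to it, with $T,d\in Y$. The resulting extension of $\bar Y$ contains some $x\in p[\bar T]\subseteq p[T]$ and an iteration realizing the marked pair coded by $x$. ∎

## 4. Extending generic filters for the stationary tower

For a Woodin cardinal $\gamma$ of $W$, let $\mathbb Q_\gamma$ be Woodin's countable stationary tower. Its conditions are the stationary sets $a\subseteq[\bigcup a]^\omega$ in $V_\gamma$. We use the following facts from [L1, Chapter 2].

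A generic filter $G$ gives an elementary $j_G:W\to M_G$. The model $M_G$ is transitive and closed under $\omega$-sequences in $W[G]$, and $j_G(\omega_1)=\gamma=\omega_1^{W[G]}$. We have $a\in G$ if and only if $j_G[\bigcup a]\in j_G(a)$. Every element of $M_G$ has the form $[f]_G=j_G(f)(j_G[\bigcup a])$, where $\operatorname{dom}f=a\in G$.

If $G\subseteq G'$ are generic for towers of different heights, the *factor map* $[f]_G\mapsto[f]_{G'}$ is elementary. We also allow $\gamma=0$, meaning that the tower is trivial and $j_G$ is the identity.

In this section $\gamma<\theta<\gamma'$ are Woodin in $W$, except that $\gamma$ may be $0$. Let $\mathbb B=\mathbb Q_\gamma\times\mathbb D$ for some poset $\mathbb D\in V_\theta$, and let $K=G\times g$ be $W$-generic for $\mathbb B$. Write $j=j_G$ and $V_\theta=V_\theta^W$.

A *generic hull* is a pair $(Z,L)$ such that:

* $Z\prec V_\theta$ is countable and $\mathbb B\in Z$;
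* $L$ is a filter on $\mathbb B\cap Z$ meeting every dense subset of $\mathbb B$ that belongs to $Z$;
* $Z\cap\bigcup a\in a$ whenever $(a,p)\in L$.

This definition makes sense in outer models. The basic example is the following.

$(\dagger)$ Once $V_\theta$ is countable, $(j[V_\theta],j[K])$ is a generic hull for $j(V_\theta)$ and $j(\mathbb B)$. The set $j[V_\theta]$ is closed under $j(F)$ for every $F:V_\theta^{<\omega}\to V_\theta$ in $W$.

**Lemma 6.** *In $W$, let $R$ be a set of generic hulls. Suppose that for every $r\in K$ and every $F:V_\theta^{<\omega}\to V_\theta$ in $W$, there is $(Z,L)\in R$ with $r\in L$ and $Z$ closed under $F$. Then there is a $W$-generic $G'\subseteq\mathbb Q_{\gamma'}$ such that $G\subseteq G'$, $K\in W[G']$ and*
$$(j_{G'}[V_\theta],\,j_{G'}[K])\in j_{G'}(R).$$
*Such a $G'$ exists in every outer model of $W[K]$ in which $V^W_{\gamma'+1}$ is countable.*

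*Proof.* Fix $r\in K$. The set $b$ of all $Z$ such that $(Z,L)\in R$ for some $L\ni r$ is stationary. If $b\in G'$, then $(j_{G'}[V_\theta],L)\in j_{G'}(R)$ for some $L\ni j_{G'}(r)$, and $j_{G'}^{-1}[L]$ is $W$-generic for $\mathbb B$. Let $\tau$ name such a filter below $b$.

Since $\tau$ is forced to be generic and to contain $r$, there is $r'\le r$ such that, for every $r''\le r'$, some extension of $b$ forces $r''\in\tau$. Every $W$-generic filter containing $r'$ is then the value of $\tau$ under a generic filter containing $b$, obtained by forcing with the usual quotient of $\mathbb Q_{\gamma'}$.

The set of all $r'$ obtained in this way, from any $r$ for which $b$ is stationary, belongs to $W$. It contains an extension of every $r\in K$, so by genericity it meets $K$. This gives $G'$ with $K\in W[G']$ and the displayed property. The last clause in the definition of generic hull gives $G\subseteq G'$. For the final assertion, the dense subsets of the quotient have names in $V^W_{\gamma'+1}$. ∎

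The final assertion of Lemma 6 applies to the next two lemmas as well.

**Lemma 7.** *Suppose that $W\models\mathsf{MM}^{++}$, that $d\in W$ is a coding sequence, and that in $W[K]$ the marked pair $q$ lies over $(M_G,j(d))$. Then there is a $W$-generic $G'\subseteq\mathbb Q_{\gamma'}$ such that $G\subseteq G'$, $K\in W[G']$ and $q$ is realized in $(M_{G'},j_{G'}(d))$.*

*Proof.* Choose a $\mathbb B$-name $\dot x\in V_\theta$ that is forced to code a marked pair, such that $\dot x^K$ codes $q$. A generic hull $(Z,L)$ with $\dot x\in Z$ determines a real $\dot x^L$. Let $R$ consist of those such hulls for which $\dot x^L$ codes a marked pair realized in $(W,d)$. Since $j_{G'}(\dot x)^{j_{G'}[K]}=\dot x^K$, it suffices to verify the hypothesis of Lemma 6.

Fix $r$ and $F$. Let $T\in W$ be the tree of attempts to build a real $x$ together with a generic hull $(Z,L)$ such that $\dot x\in Z$, $r\in L$, $Z$ is closed under $F$, and $x=\dot x^L$. A branch enumerates $Z$ and $L$, with witnesses for elementarity and genericity. For each $(a,p)\in L$ it also chooses an enumerated element of $a$ and verifies that this element equals $Z\cap\bigcup a$. Thus $p[T]$ has its intended meaning in every outer model.

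We check (1) of Lemma 5. Given such a hull in an extension, collapse it to $(\bar Z,\bar L)$. Then $\bar Z[\bar L]$ believes that $\dot x^L$ codes a marked pair. Choose in $Z$ a normal measure on a cardinal above the rank of $\mathbb B$. The linear iterates of $\bar Z$ by this measure are wellfounded, since they embed into the corresponding iterates of $V_\theta$. The iteration maps lift to $\bar Z[\bar L]$. So $\bar Z[\bar L]$ embeds elementarily into a transitive model containing all countable ordinals. By Shoenfield's theorem it is correct about iterability.

We check (2). By $(\dagger)$, $\dot x^K\in p[j(T)]$, and this real codes a marked pair lying over $(M_G,j(d))$. Lying over $(M_G,j(d))$ is a $\Sigma^1_1$ condition in a code for $H^{M_G}$. By absoluteness, $p[j(T)]$ has such an element in an extension of $M_G$ collapsing $H^{M_G}$. The elementarity of $j$ gives (2).

Lemma 5 now gives the required member of $R$. ∎

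**Lemma 8.** *Suppose that $\gamma>0$, that $X,S\in j(V_\theta)$, and that $S\subseteq[X]^\omega$ is stationary in $M_G$. Then there is a $W$-generic $G'\subseteq\mathbb Q_{\gamma'}$ extending $G$ whose factor map $k:M_G\to M_{G'}$ satisfies $k[X]\in k(S)$.*

*Proof.* Take $\mathbb B=\mathbb Q_\gamma$ and $K=G$. Represent $(X,S)$ by a function $z\mapsto(X_z,S_z)$ on some $a_0\in G$. For a generic hull $(Z,L)$ put
$$Z^*=\{f(Z\cap\textstyle\bigcup a): a\in L,\ f\in Z,\ \operatorname{dom}f=a\}.$$
Let $R$ consist of the hulls with $a_0\in L$ and $Z^*\cap X_z\in S_z$, where $z=Z\cap\bigcup a_0$. For the hull $(j_{G'}[V_\theta],j_{G'}[G])$ we have $Z^*=k[j(V_\theta)]$. So the conclusion of Lemma 6 says precisely that $k[X]\in k(S)$.

To verify its hypothesis, fix $r$ and $F$, and let $z_0=j[\bigcup a_0]\in M_G$. The hull in $(\dagger)$ satisfies
$$j(r),j(a_0)\in L,\qquad Z\text{ is closed under }j(F),\qquad Z\cap\textstyle\bigcup j(a_0)=z_0,\qquad Z^*=j(V_\theta).$$
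By $\Sigma^1_1$-absoluteness, $M_G$ believes that collapsing $j(V_\theta)$ adds a generic hull with these four properties.

Work in $M_G$. Choose a countable $Y\prec H_\chi$ containing all the parameters, with $Y\cap X\in S$. Let $\sigma:\bar Y\to Y$ invert the transitive collapse. In a generic extension of $\bar Y$ take a hull $(\bar Z,\bar L)$ with the four properties for the collapsed parameters. Put $Z=\sigma[\bar Z]$ and $L=\sigma[\bar L]$.

For $\bar a\in\bar L$, the set $\bar Z\cap\bigcup\bar a$ belongs to $\bar a$, so it is a countable set of $\bar Y$. Hence $\sigma$ maps it to its pointwise image, which is $Z\cap\bigcup\sigma(\bar a)$. It follows that $(Z,L)$ is a generic hull with the first three properties, and that $Z^*=Y\cap j(V_\theta)$. Thus $Z^*\cap X\in S$, and $(Z,L)\in j(R)$. The elementarity of $j$ finishes the proof. ∎

In particular, every generic filter for $\mathbb Q_\gamma$ extends to one for $\mathbb Q_{\gamma'}$. By density we recover a known fact: if $\gamma'$ is a Woodin limit of Woodin cardinals and $G'\subseteq\mathbb Q_{\gamma'}$ is generic, then $G'\cap V_\gamma$ is generic for unboundedly many Woodin $\gamma<\gamma'$.

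## 5. Proof of Theorem 3

We build the two generic filters by a back-and-forth construction. The matching of countable sequences follows Woodin's argument for the Chang model. Lemma 7 lets us also match $P(\omega_1)$, and Lemma 8 gives (b).

We may assume $\mathbb P\in V_\delta$. Write $\mathbb Q^e_\gamma$ for the tower of $W_e$. Fix coding sequences $d_e\in W_e$, with $d_0=d_1$ if $\mathbb P$ is SSP.

**The start.** Collapse $H^{W_1}$ to be countable. By (F2) there is an iterable pair $(N,I)$ containing embeddings $i_0,i_1$, where $i_e$ witnesses that $(N,I,c_e)$ lies over $(W_e,d_e)$ and $c_e=i_e(d_e)$. By $\mathsf{MA}_{\omega_1}$ in $N$, fix reals $r_0,r_1\in N$ with $c_{1-e}=r_e*c_e$.

If $\mathbb P$ is SSP, we make a more specific choice. By Lemma 4, $i_1\restriction H^{W_0}$ is elementary into the transitive set $\{i_1(f)(\xi):f\in H^{W_0},\ \xi<\omega_1^N\}\in N$. The stationary sets of this structure are $I$-positive, because stationary sets of $W_0$ are stationary in $W_1$. So we take $i_0=i_1\restriction H^{W_0}$, which gives $c_0=c_1$. We also take $r_0=r_1\in V$ with $r_0*d_0=d_0$.

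**Positions.** Let $\gamma\le\delta$ be a Woodin limit of Woodin cardinals with $\mathbb P\in V_\gamma$. A *$\gamma$-small model* is an extension of $W_1$ by a poset of size less than $\gamma$.

A *position below $\gamma$* is a pair $(G_0,G_1)$, where $G_e$ is $W_e$-generic for some $\mathbb Q^e_{\gamma_e}$ with $\gamma_e<\gamma$. We require that some $\gamma$-small model $U$ contain $G_0$, $G_1$ and marked pairs $(N,I,c_0)$, $(N,I,c_1)$ such that in $U$, for $e=0,1$:

**(P1)** $(N,I,c_e)$ lies over $(M_{G_e},j_{G_e}(d_e))$;

**(P2)** $r_e\in N$ and $c_{1-e}=r_e*c_e$.

We have just seen that the pair of trivial filters is a position. Positions are extended by enlarging both filters.

**Lemma 9.** *Let $(G_0,G_1)$ be a position below $\gamma$, witnessed in $U$. Let $e\in\{0,1\}$ and let $D\in W_e$ be dense in $\mathbb Q^e_\gamma$. There is a position below $\gamma$, obtained by enlarging $G_e$ to some $G'_e$, such that $G'_e$ meets $D$ and $U\subseteq W_e[G'_e]$. It can be found in any outer model of $U$ in which $V_{\gamma+1}^{W_1}$ is countable.*

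*Proof.* The model $U$ is an extension of $W_e[G_e]$ by a poset of size less than $\gamma$. So $U\subseteq W_e[G_e][g]$ for some generic $g\subseteq\mathrm{Col}(\omega,\mu)$ with $\mu<\gamma$. By Lemma 7 there is a generic $G^*\subseteq\mathbb Q^e_\gamma$ extending $G_e$, such that $g\in W_e[G^*]$ and $q=(N,I,c_e)$ is realized in $(M_{G^*},j_{G^*}(d_e))$.

Every real of $W_e[G^*]$ is represented by a function on some condition. So we can choose a Woodin $\eta<\gamma$ such that $G'_e=G^*\cap V_\eta$ is generic, extends $G_e$, meets $D$, and has an ultrapower $M'$ containing real codes for $g$ and $q$. Then $U\subseteq W_e[G'_e]$. By the elementarity of the factor map, $q$ is realized in $(M',j_{G'_e}(d_e))$, say by $J:(N,I)\to(N^*,I^*)$.

Collapse $H^{M'}$ over $W_e[G'_e]$. The result is a $\gamma$-small model. There, use (F2) to obtain $(N',I')$ and $i:H^{M'}\to H^*\in N'$. Put $c'_t=i(J(c_t))$ for $t=0,1$. Then (P2) holds by elementarity, and $i$ witnesses (P1) on side $e$.

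On the other side, let $i^-:H^{M_{G_{1-e}}}\to H^-\in N$ be the old witness. Stationary sets of $J(H^-)$ are $I^*$-positive, hence stationary in $M'$. So stationary sets of $i(J(H^-))$ are stationary in $H^*$, hence $I'$-positive. Thus $i\circ J\circ i^-$ witnesses (P1). ∎

**Lemma 10.** *Consider an increasing $\omega$-sequence of positions below $\gamma$ that includes a step as in Lemma 9 for each pair $(e,D)$. The unions $G_e$ are $W_e$-generic for $\mathbb Q^e_\gamma$. The models $M_{G_0}$ and $M_{G_1}$ have the same $\omega$-sequences of ordinals and the same $H_{\omega_2}$, and*
$$j_{G_{1-e}}(d_{1-e})=r_e*j_{G_e}(d_e)\qquad(e=0,1).\tag{1}$$

*Proof.* Genericity is immediate. Let $s\in W_e[G_e]$ be an $\omega$-sequence of ordinals. Since $\gamma=\omega_1^{W_e[G_e]}$, conditions in $G_e$ deciding its values can be found in a bounded part of $V_\gamma$. So $s$ lies in the extension of $W_e$ by a filter from one of the positions. A later step on side $1-e$ puts $s$ into $W_{1-e}[G_{1-e}]$, and hence into $M_{G_{1-e}}$.

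At each position, the current image of $d_e$ is an initial segment both of $c_e$ and of $j_{G_e}(d_e)$. These images have lengths tending to $\gamma$, so (P2) gives (1). Both ultrapowers therefore contain both coding sequences. As they have the same reals, they have the same $H_{\omega_2}$. ∎

Applied at $\gamma=\delta$, Lemma 10 gives (a). It also gives (c). In the SSP case, (1) yields $j_1(d_0)=r_0*j_0(d_0)=j_0(d_0)$. So $j_0$ and $j_1$ agree on every set $d_0^s$ with $s\in V$, and hence on $H^V$. So far we have only used that $\delta$ is a Woodin limit of Woodin cardinals. To obtain (b) we insert further steps.

**Tasks.** A *task* is a tuple $(e,\alpha,a_0,a_1,f,l,\dot F)$ such that:

* $a_t\in\mathbb Q^t_\delta$ for $t=0,1$;
* $f,l\in W_e$ are functions on $a_e$, and in $W_e$ each $f(z)$ is a stationary subset of $[{}^\omega l(z)]^\omega$;
* $a_e$ forces that $l$ represents the ordinal $\alpha$;
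* $a_{1-e}$ forces that $\dot F$ maps $({}^\omega\alpha)^{<\omega}$ to ${}^\omega\alpha$.

Suppose that the filters of the current position contain $a_0$ and $a_1$ respectively. We handle the task as follows.

Take a large $\lambda$ such that $V_\lambda$ is a sufficiently elementary submodel of $V$. By Magidor's characterization of supercompactness [M], there are $\gamma<\bar\lambda<\delta$ and an elementary $\pi:V_{\bar\lambda}\to V_\lambda$ in $V$ with critical point $\gamma$ and $\pi(\gamma)=\delta$. We can arrange that $\mathbb P\in V_\gamma$ and that the current position is below $\gamma$. We can also put the components of the task, or $\mathbb P$-names for those from $W_1$, into the range of $\pi$. On side $1$ we use $\pi$ for the lift $V_{\bar\lambda}[h]\to V_\lambda[h]$. Bars denote preimages under $\pi$. Note that $\gamma$ is a Woodin limit of Woodin cardinals, and that $\pi$ fixes $\mathbb Q^t_\gamma$ pointwise.

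Inside a $\delta$-small model in which $V_{\gamma+1}^{W_1}$ is countable, use Lemmas 9 and 10 to extend the position to generic filters $\bar G_t\subseteq\mathbb Q^t_\gamma$. Let $\bar\jmath_t:W_t\to\bar M_t$ be the embeddings. The set $\bar X={}^\omega\bar\alpha$ is the same in both ultrapowers, and $\bar S=[\bar f]_{\bar G_e}$ is a stationary subset of $[\bar X]^\omega$ in $\bar M_e$.

In a larger $\delta$-small model, use Lemma 8 to extend $\bar G_e$ to a generic filter $G'_e$, for a tower of height less than $\delta$, whose factor map $k'$ satisfies
$$k'[\bar X]\in k'(\bar S).\tag{2}$$

The filters $G'_e$ and $\bar G_{1-e}$ form a position below $\delta$. To see this, collapse further and use (F2) to get $(N,I)$ with $r_0,r_1\in N$, and $i:H^{M_{G'_e}}\to H^*\in N$. Put $c_t=i(k'(\bar\jmath_t(d_t)))$. This makes sense because $H^{\bar M_0}=H^{\bar M_1}$. Then $i$ and $i\circ k'$ witness (P1) on the two sides, and (1) gives (P2). This completes the handling of the task.

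**The construction.** There are only countably many tasks and dense sets. Build an increasing $\omega$-sequence of positions below $\delta$ as in Lemma 10. In between those steps, consider each task infinitely often, and handle it whenever its two conditions belong to the current filters. Let $G_t$ be the final filters and $j_t:W_t\to M_t$ the embeddings.

**Verification of (b).** Let $S\subseteq[{}^\omega\alpha]^\omega$ be stationary in $M_e$, and let $F\in M_{1-e}$ map $({}^\omega\alpha)^{<\omega}$ to ${}^\omega\alpha$. By Łoś's theorem and the forcing theorem, there is a task with $a_t\in G_t$, $S=[f]_{G_e}$ and $F=\dot F^{G_{1-e}}$. It was handled at some stage, whose notation we keep. Put
$$Z=\{\pi\circ s:s\in\bar X\}.$$

Since $\bar G_{1-e}\subseteq G_{1-e}$, the map $\pi$ lifts to the extensions by these filters. The lift has $F$ in its range and sends each $s\in\bar X$ to $\pi\circ s$. Hence $Z$ is closed under $F$.

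It remains to show that $Z\in S$. Let $k:\bar M_e\to M_e$ be the factor map. The set in (2) is countable in $M_{G'_e}$, so applying the next factor map gives $k[\bar X]\in k(\bar S)$.

If $u\in\operatorname{dom}\pi$ is a function of $W_e$ on a condition in $\bar G_e$, then $\pi(u)=\pi\circ u$. Therefore
$$j_e(\pi)\big(k([u]_{\bar G_e})\big)=[\pi(u)]_{G_e}.\tag{3}$$
In particular $j_e(\pi)(k(\bar S))=S$.

Given $\beta<\bar\alpha$, choose such a $u$ and a condition $a\in\bar G_e$ forcing $[u]=\beta$. By the elementarity of $\pi$, the same $a$ forces $[\pi(u)]=\pi(\beta)$ in $\mathbb Q^e_\delta$. So (3) gives $j_e(\pi)(k(\beta))=\pi(\beta)$, and hence $j_e(\pi)(k(s))=\pi\circ s$ for all $s\in\bar X$. Since $k[\bar X]$ is countable in $M_e$, the embedding $j_e(\pi)$ maps it to its pointwise image. Thus
$$Z=j_e(\pi)(k[\bar X])\in j_e(\pi)(k(\bar S))=S.$$
This proves Theorem 3. ∎

## 6. Proof of Theorem 1

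Take $j_e:W_e\to M_e$ from Theorem 3. Let $T,T'\in V$ be trees for $B$ and its complement that remain complementing after forcing of size $\delta$. Since $p[T]\subseteq p[j_e(T)]$ and $p[T']\subseteq p[j_e(T')]$, we have $j_e(B^{W_e})=p[T]\cap M_e$. This is the same set $B^*$ for both $e$.

Fix $\lambda$. We show by induction that $M_0$ and $M_1$ compute the same levels of $L({}^\omega\lambda,P(\omega_1),B^*)[\mathrm{Club}]$, and the same restriction of $\mathrm{Club}$ to each level. They agree on the base by (a). So suppose that they agree on the construction up to a given level, and let $X\neq\emptyset$ and $S\subseteq[X]^\omega$ belong to that level.

Every element of the level is canonically described by a formula, finitely many ordinals and finitely many elements of the base. Subsets of $\omega_1$ are coded by reals using $j_0(d_0)$. So for some $\alpha$ there is a surjection $u:{}^\omega\alpha\to X$ in $M_0\cap M_1$. By (a), the set
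$$S'=\{Z\in[{}^\omega\alpha]^\omega:u[Z]\in S\}$$
is the same in both models. In each of them, $\mathrm{Club}(X,S)$ holds if and only if $S'$ contains a club. If $S'$ contains a club in one model, then by (b) its complement is not stationary in the other. This completes the induction.

Thus $\mathcal C(B^*)^{M_0}=\mathcal C(B^*)^{M_1}$ as structures. The embeddings fix reals, and in the SSP case they agree on $H^V$. The theorem follows by elementarity. Without $\mathrm{Club}$ only (a) and (c) are used, so a Woodin limit of Woodin cardinals suffices. ∎

The construction also extends the homogeneity that $(*)$ gives for $L(P(\omega_1))$.

**Corollary 11.** *Assume $\mathsf{MM}^{++}$ and that there is a supercompact cardinal. Let $B$ be universally Baire. No stationary and costationary subset of $\omega_1$, and hence no wellordering of the reals, is definable in $\mathcal C(B)$ from real parameters.*

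*Proof.* Suppose that $S=d^s$ is such a set. Run the construction with $W_0=W_1=V$ and $d_0=d_1=d$. At the start use (F2) to arrange $\omega_1^V\in i_0(S)\setminus i_1(S)$, and begin with a step of Lemma 9 on side $0$. Then the initial $c_0$ is an initial segment of $j_0(d)$. By (1), the initial $c_1$ is an initial segment of $j_1(d)$. So $\omega_1^V\in j_0(S)\setminus j_1(S)$. But $j_0(S)$ and $j_1(S)$ have the same definition in the same structure, a contradiction.

A definable wellordering of the reals would yield a definable coding sequence, and so a definable wellordering of $P(\omega_1)$. ∎

## 7. Proof of Proposition 2

Under $\mathsf{MM}$ there is a wellordering of $H_{\omega_2}$ definable over $H_{\omega_2}$ from a parameter [Mo]. For $\alpha<\omega_2$ of cofinality $\omega$, let $\eta_\alpha$ be the least increasing $\omega$-sequence cofinal in $\alpha$. By the usual pressing-down argument, there are $n$ and $\beta_0\ne\beta_1$ such that both sets $S_t=\{\alpha:\eta_\alpha(n)=\beta_t\}$ are stationary. They are disjoint and definable over $H_{\omega_2}$ from parameters.

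Let $\mathbb S$ consist of the closed bounded subsets of $\omega_2\setminus S_0$, ordered by end-extension. If $Z\prec H_\chi$ is countable and $\sup(Z\cap\omega_2)\in S_1$, then every $Z$-generic descending sequence has a lower bound. For each stationary $E\subseteq\omega_1$, stationarily many such $Z$ have $Z\cap\omega_1\in E$ [FMS]. So $\mathbb S$ is SSP and adds no $\omega$-sequences of ordinals. Consequently $\mathbb S*\mathrm{Col}(\omega_1,\omega_2^V)$ is SSP and gives $\omega_2^V$ cofinality $\omega_1$.

Given $p\in\mathbb S$ and $\omega_1$ many dense open sets, apply $\mathsf{MM}^{++}$ to this two-step forcing below $p$, with all the given sets in $Y$. Then $\alpha=Y\cap\omega_2$ has cofinality $\omega_1$, so $\alpha\notin S_0$. The union of the $\mathbb S$-part of the filter, together with $\{\alpha\}$, is a condition below $p$ that lies in all the given sets. Hence $\mathbb S$ adds no $\omega_1$-sequences of ordinals.

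The statement $\mathrm{Club}(\omega_2,\{Z\in[\omega_2]^\omega:\sup Z\notin S_0\})$ is expressible in $\mathcal C(\emptyset)$ with parameters from $H_{\omega_2}$. It is false in $V$ and true after forcing with $\mathbb S$. ∎
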